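\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cK}{{\mathcal K}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mZ}{{\mathbb Z}}

\title{The degrees and the factors of cyclotomic generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove two conjectures of Billey and Swanson on the polynomials
$\prod_i (1-q^{a_i})/(1-q^{b_i})$ with non-negative coefficients. The
$a_i$ need not weakly majorize the $b_i$ from either side, even if the
coefficients are log-concave; and a unimodal polynomial of this form
need not have a cyclotomic factor of prime index. We also determine all
valid linear inequalities between the $a_i$ and the $b_i$ that are
attained at a primitive polynomial, and all sets of cyclotomic factors
that occur in the unimodal case.
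\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

Let $\cK$ be the multiplicative monoid generated by the cyclotomic
polynomials $\Phi_n(q)$, $n\geq 2$. Every $f\in\cK$ has a unique
expression
$$
f(q)=\prod_{i=1}^r \frac{1-q^{a_i}}{1-q^{b_i}},
$$
where $a_1\leq\cdots\leq a_r$ and $b_1\leq\cdots\leq b_r$ are positive
integers, and no $a_i$ equals a $b_j$. We call $f$ a {\sl cyclotomic
generating function}, or CGF, if its coefficients are non-negative.
These are the basic CGFs of Billey and Swanson \cite{BS}. Examples are
the Gaussian binomial coefficients, the Poincar\'e polynomials of Weyl
groups, and the Hilbert series of graded Artinian complete
intersections; see \cite{BS}, and \cite{GLY} for sufficient conditions
of non-negativity.

\smallskip

For a complete intersection, the $b_i$ are the degrees of the variables
and the $a_i$ are those of the equations. Then $a_i\geq b_i$ for all
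$i$, since otherwise the first $i$ equations would involve fewer than
$i$ variables. These inequalities fail for general CGFs, and even for
log-concave ones (\cite{BS} 6.2). Billey and Swanson conjectured that
their partial sums survive, and made a second conjecture on the unimodal
case:

\smallskip

\noindent
(A) (majorization) For every CGF and every $\ell\leq r$, we have
$$
\sum_{i=1}^{\ell} a_i\geq \sum_{i=1}^{\ell} b_i
\quad\text{and}\quad
\sum_{i=\ell}^{r} a_i\geq \sum_{i=\ell}^{r} b_i .
$$

\noindent
(B) Every non-constant unimodal CGF is divisible by $\Phi_p$ for some
prime $p$.

\smallskip

We show that both halves of (A) are false, as is (B), and we describe
what holds instead. The statements require some notation.

\smallskip

For a real function $\varphi$ on the positive integers and $f\in\cK$, put
$$
L_\varphi(f)=\sum_{i=1}^r \bigl(\varphi(a_i)-\varphi(b_i)\bigr).
$$
Both $L_\varphi(f)$ and $f'(0)$ turn products into sums. Denoting by
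$\mu$ the M\"obius function, we have for $n\geq 2$:
$$
L_\varphi(\Phi_n)=\sum_{k\mid n}\mu(k)\,\varphi(n/k)
\quad\text{and}\quad \Phi_n'(0)=-\mu(n).
$$
A CGF is {\sl primitive} if it is not a polynomial in $q^d$ for any
$d\geq 2$. A polynomial $c_0+c_1q+\cdots+c_dq^d$ is {\sl log-concave} if
all $c_j$ are positive and $c_j^2\geq c_{j-1}c_{j+1}$ for $0<j<d$; it is
then unimodal.

\smallskip

Two kinds of linear inequalities are evident for a CGF: the multiplicity
of each $\Phi_n$ is non-negative, and so is $f'(0)$. By our first result,
they imply every valid inequality that is attained at a primitive CGF.

\begin{theorem}\label{1}
Let $h$ be a primitive CGF.

\noindent
(a) Let $g\in\cK$ satisfy $g'(0)>0$. Then for every large integer $k$,
some power $(gh^k)^N$, $N\geq 1$, is a log-concave CGF.

\noindent
(b) If $L_\varphi(h)=0$, then the following conditions are equivalent:

(i) $L_\varphi(f)\geq 0$ for every CGF $f$.

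(ii) $L_\varphi(f)\geq 0$ for every log-concave CGF $f$.

(iii) There exists $\lambda\geq 0$ such that
$L_\varphi(\Phi_n)\geq -\lambda\mu(n)$ for all $n\geq 2$.
\end{theorem}

Theorem \ref{1} is proved in Section 1. For $h=1+q$, part (a) is close
to the classical theorem of Poincar\'e and P\'olya, by which $g(1+q)^k$
has positive coefficients for large $k$. The point here is that $h$ may
be congruent to $1$ modulo a high power of $q$, so that it leaves the
small $a_i$ and $b_i$ untouched. The analytic input consists of two known
theorems on large powers of polynomials, due to De Angelis
(\cite{DA}, see also \cite{BE}) and to Odlyzko and Richmond \cite{OR}.

\medskip

We now come to (A). For real $t>0$, and with $x_+=\max(x,0)$, let
$$
V_t(f)=\sum_{i=1}^r\bigl((t-b_i)_+-(t-a_i)_+\bigr),\qquad
U_t(f)=\sum_{i=1}^r\bigl((a_i-t)_+-(b_i-t)_+\bigr).
$$
The first half of (A) implies that $V_t(f)\geq 0$ for all $t$, and the
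second half that $U_t(f)\geq 0$ for all $t$. The sign of $U_t$ is
governed by the continuous function
$$
\eta(x)=\sum_{k\geq 1}\mu(k)\Bigl(\frac1k-\frac1x\Bigr)_+ \qquad (x>0),
$$
which vanishes for $x\leq 1$. Let $x_0$ be the infimum of those $x$ for
which $\eta(x)<0$.

\begin{theorem}\label{2}
(a) If $t\leq 2$, then $V_t(f)\geq 0$ for every CGF $f$. If $t>2$, then
$V_t(f)<0$ for some log-concave CGF $f$.

\noindent
(b) The number $x_0$ is finite, and $U_t(f)\geq 0$ for every non-constant
CGF $f$ such that $a_r\leq x_0t$. For every $x>x_0$ and every large $t$,
there exists a log-concave CGF $f$ with $a_r\leq xt$ and $U_t(f)<0$.

\noindent
(c) There exists a log-concave CGF for which both halves of (A) fail.
\end{theorem}

The proof occupies Section 2. The finiteness of $x_0$ comes from the
zeros of the Riemann zeta function, by Landau's method for oscillation
theorems. Some consequences of (A) do hold: we check at the end of that
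section that $\sum_i a_i^s-\sum_i b_i^s$ has the sign of $s$, for every
non-constant CGF and every real $s\neq 0$.

\medskip

Our last result replaces (B) with a classification. The {\sl support} of
$f\in\cK$ is the set of those $n$ such that $\Phi_n$ divides $f$.

\begin{theorem}\label{3}
The following conditions are equivalent for a finite non-empty set
$\Sigma$ of integers $\geq 2$:

\noindent
(i) $\Sigma$ is the support of a unimodal CGF.

\noindent
(ii) $\Sigma$ is the support of a log-concave CGF.

\noindent
(iii) Either $\Sigma$ contains a prime; or it contains powers of two
distinct primes, together with an integer $n$ such that $\mu(n)=-1$.
\end{theorem}

For instance, $\Sigma=\{4,9,30\}$ contradicts (B): a suitable power of
$\Phi_{30}\,(\Phi_4\Phi_9)^k$ is log-concave for every large $k$. Theorem
\ref{3} is proved in Section 3. In all our examples the factors are
prescribed, but we do not estimate the exponents $k$ and $N$; it would be
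interesting to find counterexamples of least degree.

\section{Proof of Theorem 1}

We use the following results on a real polynomial
$p=c_0+c_1q+\cdots+c_dq^d$ for which $c_0$, $c_1$, $c_{d-1}$ and $c_d$ are
positive.

\smallskip

\noindent
(P1) (\cite{DA}; \cite{BE} Theorem 1) If $|p(z)|<p(|z|)$ for all
$z\in\mC\setminus[0,\infty)$, then all coefficients of $p^N$ are positive
for large $N$.

\smallskip

\noindent
(P2) (\cite{OR} Theorem 1) If all $c_j$ are positive, then $p^N$ is
log-concave for large $N$.

\smallskip

Notice also that every element of $\cK$ is palindromic, has constant term
$1$, and is positive on $[0,\infty)$.

\begin{lemma}\label{dominant}
Let $g$ and $h$ be as in Theorem \ref{1} (a), and let $p=gh^k$. If $k$ is
large, then $|p(z)|<p(|z|)$ for all $z\in\mC\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
As $p$ is palindromic, the ratio $|p(z)|/p(|z|)$ is invariant under
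$z\mapsto 1/z$. So we may assume that $z=\rho e^{i\theta}$ with
$0<\rho\leq 1$ and $0<|\theta|\leq\pi$. Put $\delta=1-\cos\theta>0$.

For $n\geq 1$, the function
$$
F_n(\theta)=\frac{1-\cos n\theta}{1-\cos\theta}
$$
extends to a non-negative trigonometric polynomial. We have $F_1=1$ and
$F_n(0)=n^2$; and $F_n(\theta)=0$ implies that $n\theta\in 2\pi\mZ$. Now
any real polynomial $u=\sum_j u_jq^j$ satisfies
$$
u(\rho)^2-|u(z)|^2=2\delta\,D_u(\rho,\theta),\quad\text{where}\quad
D_u(\rho,\theta)=\sum_{j<l}u_ju_l\,\rho^{j+l}F_{l-j}(\theta).
$$

Since $g(0)=1$, we have $D_g(\rho,\theta)=g'(0)\rho+O(\rho^2)$, uniformly
in $\theta$. Thus, there exists $\rho_0\in(0,1)$ such that $D_g>0$ for
$0<\rho\leq\rho_0$. In this range, $|g(z)|<g(\rho)$ and
$|h(z)|\leq h(\rho)$, so that the assertion holds for every $k$.

It remains to consider the compact set
$Z=[\rho_0,1]\times[-\pi,\pi]$. The coefficients $h_l$ of $h$ are
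non-negative and $h_0=1$, whence
$$
D_h(\rho,\theta)\geq\sum_{l\geq 1}h_l\,\rho^lF_l(\theta).
$$
The right-hand side is positive for $\theta=0$. It is also positive for
$0<|\theta|\leq\pi$: the integers $l\geq 1$ with $h_l>0$ have greatest
common divisor $1$, so that $l\theta\notin 2\pi\mZ$ for one of them.
Therefore, the continuous function $2D_h/h(\rho)^2$ has a lower bound
$c>0$ on $Z$. Likewise, $-2D_g/g(\rho)^2$ has an upper bound $C>0$ on
$Z$. It follows that
$$
\frac{|g(z)|^2}{g(\rho)^2}\leq 1+C\delta\leq e^{C\delta}
\quad\text{and}\quad
\frac{|h(z)|^2}{h(\rho)^2}\leq 1-c\delta\leq e^{-c\delta}.
$$
So $|p(z)|^2\leq e^{(C-kc)\delta}p(\rho)^2$, and any $k>C/c$ will do.
\end{proof}

We can now prove (a). Take $k$ as in Lemma \ref{dominant}. The polynomial
$p=gh^k$ is palindromic, with $p(0)=1$ and $p'(0)=g'(0)+kh'(0)>0$. By
(P1), some power of $p$ has positive coefficients; by (P2), some power of
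the latter is log-concave. It lies in $\cK$, so it is a CGF.

\smallskip

For (b), write $L=L_\varphi$. If (iii) holds, then additivity yields
$L(f)\geq\lambda f'(0)$ for all $f\in\cK$, whence (i). Clearly, (i)
implies (ii).

Assume (ii). For $g\in\cK$ with $g'(0)>0$, we have
$L((gh^k)^N)=NL(g)$, so that $L(g)\geq 0$ by (a). If $g'(0)=0$, we apply
this to $g^s(1+q)$ and let $s$ tend to infinity. Thus,
$$
L(g)\geq 0\quad\text{for all $g\in\cK$ such that $g'(0)\geq 0$.}
$$
In particular, $L(\Phi_n)\geq 0$ if $\mu(n)=0$, and the number
$$
\lambda=\inf\,\{L(\Phi_m)\;:\;\mu(m)=-1\}
$$
is non-negative. This gives the inequality of (iii) when $\mu(n)$ is $0$
or $-1$. Finally, let $n\geq 2$ with $\mu(n)=1$. If $\mu(m)=-1$, then
$\Phi_n\Phi_m$ has derivative $0$ at the origin, so that
$L(\Phi_n)\geq -L(\Phi_m)$. Taking the supremum over $m$, we obtain
$L(\Phi_n)\geq-\lambda$.

\section{Proof of Theorem 2}

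First we justify the relation between (A) and the functions $V_t$, $U_t$.
For any sequence $a_1\leq\cdots\leq a_r$, we have
$$
\sum_{i=1}^r(t-a_i)_+=\max_{0\leq\ell\leq r}\sum_{i\leq\ell}(t-a_i)
\quad\text{and}\quad
\sum_{i=1}^r(a_i-t)_+=\max_{0\leq\ell\leq r}\sum_{i>\ell}(a_i-t).
$$
Comparing with the same formulas for the $b_i$, we see that $V_t(f)<0$
contradicts the first half of (A), and that $U_t(f)<0$ contradicts the
second half. Both $V_t$ and $U_t$ are of the form $L_\varphi$.

\smallskip

If $t\leq 2$, then $V_t(f)=(t-1)_+\,f'(0)$, which is non-negative for a
CGF. Let $t>2$, and choose an integer $m\geq t$. Then
$$
h=(1+q^m)(1+q^{m+1})
=\frac{(1-q^{2m})(1-q^{2m+2})}{(1-q^m)(1-q^{m+1})}
$$
is a primitive CGF with $V_t(h)=0$. For a prime $p\geq t$, we have
$$
\Phi_{4p}=\frac{(1-q^2)(1-q^{4p})}{(1-q^4)(1-q^{2p})},
\qquad V_t(\Phi_{4p})=(t-4)_+-(t-2)<0 .
$$
Since $\mu(4p)=0$, condition (iii) of Theorem \ref{1} (b) fails; so does
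condition (ii). This proves (a).

\smallskip

For (b), we need two properties of the function $\eta$.

\begin{lemma}\label{formula}
For all $n\geq 2$ and $t>0$, we have
$$
U_t(\Phi_n)=n\sum_{j\geq 1,\ (j,n)=1}\frac1j\;
\eta\Bigl(\frac{n}{jt}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $y=n/t$. Then
$$
U_t(\Phi_n)=\sum_{k\mid n}\mu(k)\Bigl(\frac nk-t\Bigr)_+
=n\sum_{k\mid n}\mu(k)\Bigl(\frac1k-\frac1y\Bigr)_+ .
$$
For any $k\geq 1$, the sum of the $\mu(i)$ over all factorizations $k=ij$
with $(j,n)=1$ equals $\mu(k)$ if $k$ divides $n$, and $0$ otherwise.
Indeed, both sides are multiplicative in $k$, and they agree on prime
powers. Thus,
$$
\frac{U_t(\Phi_n)}{n}
=\sum_{(j,n)=1}\ \sum_{i\geq 1}\mu(i)\Bigl(\frac1{ij}-\frac1y\Bigr)_+
=\sum_{(j,n)=1}\frac1j\;\eta\Bigl(\frac yj\Bigr),
$$
where all sums have only finitely many non-zero terms.
\end{proof}

\begin{lemma}\label{negative}
The function $\eta$ takes negative values.
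\end{lemma}

\begin{proof}
For $k\geq 1$ and $\operatorname{Re}s>1$, we have
$$
\int_1^\infty\Bigl(\frac1k-\frac1x\Bigr)_+x^{-s}\,dx
=\frac{k^{-s}}{s-1}-\frac{k^{-s}}{s}=\frac{k^{-s}}{s(s-1)}.
$$
By absolute convergence, it follows that
$$
\int_1^\infty\eta(x)\,x^{-s}\,dx=\frac{1}{s(s-1)\zeta(s)}
\qquad(\operatorname{Re}s>1).
$$
Assume that $\eta\geq 0$, and let $\sigma\leq 1$ be the abscissa of
convergence of this integral. By Landau's theorem (\cite{MV} Lemma 15.1),
the integral is holomorphic for $\operatorname{Re}s>\sigma$, and if
$\sigma$ is finite, it has no holomorphic extension to the point
$s=\sigma$. But $(s-1)\zeta(s)$ is entire and has no positive real zero,
so that the right-hand side is holomorphic at every positive real point.
Therefore, $\sigma\leq 0$. Then $\zeta$ has no zero in the half-plane
$\operatorname{Re}s>0$, which is absurd.
\end{proof}

By Lemma \ref{negative}, $x_0$ is finite. Moreover, $x_0\geq 1$, and
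$\eta\geq 0$ on $(0,x_0]$ by continuity. Let $f$ be a CGF with
$a_r\leq x_0t$. Every $n$ in the support of $f$ divides some $a_i$, whence
$n/t\leq x_0$. So $U_t(\Phi_n)\geq 0$ by Lemma \ref{formula}, and
$U_t(f)\geq 0$ by additivity.

Next let $x>x_0$. Since $\eta$ is continuous, it is negative on an
interval $[x_1,x_2]$ with $x_0<x_1<x_2\leq x$. Let $\Pi$ be the product of
all primes $\leq x$, and let $t\geq 2$ satisfy $(x_2-x_1)t\geq\Pi$. Then
$[x_1t,x_2t]$ contains a multiple $n$ of $\Pi$, and $n>2$. Any integer
$j>1$ prime to $n$ satisfies $j>x\geq n/t$, so that $\eta(n/jt)=0$. Thus,
Lemma \ref{formula} reduces to
$$
U_t(\Phi_n)=n\,\eta(n/t)<0 .
$$
Apply Theorem \ref{1} (a) to $h=1+q$ and $g=\Phi_n\,(1+q)^2$; this is
possible as $g'(0)=2-\mu(n)>0$. We obtain a log-concave CGF
$f=(gh^k)^N$ with $a_r\leq n\leq xt$. Since $t\geq 2$, we have
$U_t(1+q)=0$, whence $U_t(f)=N\,U_t(\Phi_n)<0$. This proves (b).

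\smallskip

For (c), choose by (a) a log-concave CGF $f_1$ with $V_3(f_1)<0$. For
large $t$, we have $U_t(f_1)=0$, and (b) yields a log-concave CGF $f_2$
with $U_t(f_2)<0$. If $s$ is large, then $f=f_1^sf_2$ satisfies
$V_3(f)<0$ and $U_t(f)<0$. The same holds for all powers of $f$; and one
of them is log-concave by (P2), since $f$ has positive coefficients.

\medskip

\noindent
{\sl Remark.} Let $f\neq 1$ be a CGF and let $s\neq 0$ be real. Then
$\sum_i(a_i^s-b_i^s)$ has the sign of $s$. For $s>0$, this needs no
assumption on the coefficients, because
$$
\sum_{k\mid n}\mu(k)(n/k)^s=n^s\prod_{p\mid n}(1-p^{-s})>0 .
$$
For $s=-\sigma<0$, expand $\log(1-e^{-au})$ in powers of $e^{-u}$ and
integrate term by term, to obtain
$$
\int_0^\infty\log f(e^{-u})\,u^{\sigma-1}\,du
=\Gamma(\sigma)\,\zeta(\sigma+1)\sum_{i=1}^r
\bigl(b_i^{-\sigma}-a_i^{-\sigma}\bigr).
$$
The left-hand side is positive, since $f(e^{-u})>1$. These inequalities
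are strict for every primitive CGF, so Theorem \ref{1} (b) does not apply
to them.

\medskip

\noindent
{\sl Example.} The failure of the first half of (A) can be read off
directly from
$$
g=(1+q)(1-q^2+q^4)^2=\Phi_2\Phi_{12}^2,\qquad h=(1+q^3)(1+q^4).
$$
Choose $k\geq 2$ and $N$ so that $f=(gh^k)^N$ is log-concave. We have
$$
f=\left(\frac{(1-q^2)^3\,(1-q^6)^{k-2}\,(1-q^8)^k\,(1-q^{12})^2}
{(1-q)\,(1-q^3)^k\,(1-q^4)^{k+2}}\right)^N .
$$
The $3N$ smallest $a_i$ all equal $2$, and their sum is $6N$. Among the
$3N$ smallest $b_i$, there are $N$ equal to $1$ and $2N$ equal to $3$;
their sum is $7N$.

\section{Proof of Theorem 3}

Recall that $\Phi_n(1)=p$ if $n$ is a power of the prime $p$, and that
$\Phi_n(1)=1$ for all other $n\geq 2$. Clearly, (ii) implies (i).

\smallskip

Assume (iii). If $\Sigma$ contains a prime $p$, put $h=\Phi_p$ and
$n_0=p$. Otherwise, choose $n_0\in\Sigma$ with $\mu(n_0)=-1$, and powers
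$p^a$, $l^b$ in $\Sigma$ of distinct primes; put
$$
h=\Phi_{p^a}\Phi_{l^b}=\Phi_p(q^{p^{a-1}})\,\Phi_l(q^{l^{b-1}}).
$$
Then $h$ has non-negative coefficients, and it involves the monomials of
coprime degrees $p^{a-1}$ and $l^{b-1}$. So in both cases, $h$ is a
primitive CGF with support contained in $\Sigma$. For large $s$, the
polynomial
$$
g=\Phi_{n_0}^s\prod_{n\in\Sigma}\Phi_n
$$
satisfies $g'(0)>0$. Now Theorem \ref{1} (a) yields a log-concave CGF with
support $\Sigma$, whence (ii).

\smallskip

Finally, let $f$ be a unimodal CGF with support $\Sigma$, and assume that
$\Sigma$ contains no prime. Since $f$ is non-constant with extreme
coefficients $1$, unimodality forces $f'(0)\geq 1$. Thus, $\mu(n)=-1$ for
some $n\in\Sigma$. Moreover, $f(1)\geq 2$, so that $\Sigma$ contains a
power of some prime $p$.

Suppose that $\Sigma$ contains no power of another prime, and let $\omega$
run over the $p-1$ primitive $p$-th roots of unity. If $p^a\in\Sigma$, then
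$a\geq 2$, whence
$$
\Phi_{p^a}(\omega)=\Phi_p(1)=\Phi_{p^a}(1).
$$
For any other $n\in\Sigma$, we have $\Phi_n(1)=1$, and
$\prod_\omega\Phi_n(\omega)$ is an integer, which is non-zero because
$n\neq p$. Multiplying over the factors of $f$, we obtain
$$
\prod_\omega|f(\omega)|\geq f(1)^{p-1}.
$$
On the other hand, the coefficients of $f$ are non-negative and the first
two are positive, so that $|f(\omega)|<f(1)$ for every $\omega$. This
contradiction shows that (i) implies (iii).

\end{document}
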